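\documentclass{revtex4}
\usepackage{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Stable phases of the Bardeen black hole with quintessence matter in the EGUP framework: a sharp count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact Bardeen black hole under the extended generalized uncertainty principle (EGUP), surrounded by any finite mixture of quintessence components with barotropic indices in $[-1,-1/3]$. We prove that, for all values of the parameters, the heat capacity has at most four poles and is positive on at most two branches. Both bounds are attained for every choice of indices that are not all $-1/3$. A second stable branch requires the EUP length to lie between the magnetic charge and the Nariai radius, and we give explicit conditions under which it exists. The proof reads the number of poles from the phase of the analytically continued Hawking temperature. It also covers the Reissner--Nordstr\"om and Kerr--Newman black holes with quintessence. Finally, we obtain the remnant, the entropy and the equation of state for the exact metric, and show that the stable branches coexist at no more than one temperature.
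\end{abstract}
\maketitle

\noindent\textsl{Keywords:} Bardeen black hole, Quintessence, Extended generalized uncertainty principle, Davies points.

\section{Introduction}

The Bardeen black hole \cite{bardeen} replaces the Schwarzschild singularity by a de Sitter core, and it can be sourced by a magnetic monopole of charge $g$ in nonlinear electrodynamics \cite{abg}. Dark energy around a black hole is often modelled by the anisotropic fluid of Kiselev \cite{kiselev}, called quintessence matter, with barotropic index $\omega$. The semiclassical thermodynamics of the combined geometry is studied, for example, in Refs.~\cite{saleh,quyet}. A basic question for any such model is how many poles the heat capacity has. These Davies points \cite{davies} separate stable from unstable black holes, and their number underlies the topological and geometric classifications of black hole phases \cite{zhang}.

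A minimal length deforms the Heisenberg uncertainty principle (HUP) into the generalized uncertainty principle (GUP), which leads to black hole remnants \cite{adler}. A minimal momentum gives the extended uncertainty principle (EUP), which produces phase transitions like those in anti-de Sitter space \cite{okcu}. The EGUP contains both corrections \cite{bolen}. Chen et al.\ \cite{chen} applied it to the Reissner--Nordstr\"om black hole with quintessence. Wu, Wang, Chen and Long \cite{wu} then obtained the temperature, heat capacity, remnant, entropy and equation of state of the Bardeen black hole with quintessence. They used the metric truncated at order $g^2$, and examined $\omega=-1/3,-2/3,-1$ through plots and tables. Liu et al.\ \cite{liu} treated the same truncated metric with a higher-order GUP.

Two recent papers address the number of Davies points under the EGUP. For the Kerr--Newman black hole with quintessence, Meitei et al.\ \cite{meitei} found two at $\omega=-1/3$ and one at $\omega=-2/3$, for the parameter values they sampled. Saka et al.\ \cite{saka}, in the work closest to ours, proved that the Kehagias--Sfetsos black hole has at most three, and located them throughout its two-parameter plane. Their model has no quintessence. Their proof writes the GUP parameter at a Davies point as an explicit rational function of the radius, which is not possible when the metric contains arbitrary real powers of the radius.

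In this paper we find the sharp bound in the presence of quintessence, for the exact Bardeen metric, any number of components and all parameter values. The same theorem covers the models of Refs.~\cite{chen,wu,meitei}, and it contains the bound of Ref.~\cite{saka} as a special case. Our tools are classical: the representation of an analytic function by its boundary phase \cite{aronszajn}, and the proof of Descartes' rule of signs by Rolle's theorem \cite{polya}. The argument principle \cite{xu} and the counting of terms in the metric function \cite{nisse} have been applied to black hole phases in other ways. The new observation is that the phase of the EGUP temperature has only a few relevant sign changes, however many terms the metric has.

Section~\ref{sec2} reviews the EGUP. Section~\ref{sec3} derives the thermodynamics and proves the bounds. Section~\ref{sec4} concludes.

\section{A brief review of the extended generalized uncertainty principle}\label{sec2}

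In natural units the EGUP reads
\begin{equation}
\Delta X\,\Delta P\ge\frac12\Big[1+\beta l_p^2(\Delta P)^2+\alpha\frac{(\Delta X)^2}{l^2}\Big],\qquad\alpha,\beta\ge0,
\label{egup}
\end{equation}
where $l_p$ is the Planck length and $l$ is a large length. For a horizon of radius $r$ we put $\Delta X=2r$ and write
\begin{equation}
x=r^2,\qquad p=2\Delta P,\qquad a=\frac{4\alpha}{l^2},\qquad b=\frac{\beta l_p^2}{4}.
\end{equation}
Equality in Eq.~\eqref{egup} gives $bp^2-2rp+1+ax=0$. Real roots exist exactly when $ab<1$ and $x\ge x_0$, where
\begin{equation}
x_0=r_0^2=\frac{b}{1-ab}.
\end{equation}
The root that stays finite as $b\to0$ is
\begin{equation}
p=\frac{1+ax}{D(x)},\qquad D(x)=\sqrt x+\sigma\sqrt{x-x_0},\qquad \sigma=\sqrt{1-ab}=(1+ax_0)^{-1/2}.
\label{p}
\end{equation}
The deformation thus introduces the minimal radius $r_0$ and the EUP length $\ell=l/(2\sqrt\alpha)$. We set $L=\ell^2=1/a$. Every pair $x_0\ge0$, $0<L\le\infty$ occurs, with $b=x_0/(1+ax_0)$. The GUP is the case $L=\infty$ and the EUP is the case $x_0=0$.

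A prime will denote $d/dx$. With $z=\sqrt{1-x_0/x}$ and $s=\sigma z=\sqrt{1-ab-b/x}$ we have $D=r(1+s)$ and
\begin{equation}
\frac{xD'}{D}=\frac{z+\sigma}{2z(1+\sigma z)}=\frac12+\frac{1-s}{2s(1+ax)},\qquad \frac12\le\frac{xD'}{D}\le\frac1{2z}.
\label{Dbound}
\end{equation}
The upper bound follows from $(1-z)(1-\sigma)\ge0$.

Following Refs.~\cite{xiang,chen,wu}, the corrected temperature is the semiclassical one multiplied by $2\Delta X\Delta P$:
\begin{equation}
T=\frac{K\,p}{2\pi},\qquad K=4\pi r\,T_{HUP}.
\label{T}
\end{equation}
This prescription is phenomenological. We take it as the definition of the model and make no further approximation.

\section{Thermodynamics of the exact Bardeen black hole with quintessence matter under the EGUP}\label{sec3}

The line element is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$ with
\begin{equation}
f=1-\frac{2Mr^2}{(r^2+g^2)^{3/2}}-\sum_i c_i\,r^{n_i},\qquad n_i=2\nu_i=-(3\omega_i+1)\in[0,2],
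\label{metric}
\end{equation}
where $g>0$, $c_i>0$ and the sum is finite. A positive cosmological constant is a component with $n_i=2$. Keeping one component and replacing the mass term by $-2M/r+3Mg^2/r^3$ gives the truncated metric of Ref.~\cite{wu}. From now on $r$ is the horizon radius. The conditions $f=0$ and $K=r\,\partial_rf$ give
\begin{gather}
M=\frac{(x+g^2)^{3/2}}{2x}\Big(1-\sum_ic_ix^{\nu_i}\Big),\qquad M'=\frac{(x+g^2)^{3/2}}{4x^2}\,K,
\label{M}\\
K=\Big(1-\sum_ic_ix^{\nu_i}\Big)\frac{x-2g^2}{x+g^2}-\sum_in_ic_ix^{\nu_i}.
\label{KB}
\end{gather}
It follows that $M$ and $K$ are both positive exactly when $x>2g^2$ and $K>0$.

Equation~\eqref{KB} has the form
\begin{equation}
K=\frac{N(x)}{x+\gamma},\qquad N(x)=x-A-\sum_id_i\,x^{\nu_i}(x-B_i),
\label{class}
\end{equation}
with
\begin{equation}
A>0,\quad\gamma>-A,\quad d_i>0,\quad0\le\nu_i\le1,\quad0\le B_i\le A,\quad B_i<A\ \text{ if }\ \nu_i>0.
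\label{hyp}
\end{equation}
Our count of Davies points uses only Eqs.~\eqref{T}, \eqref{class} and \eqref{hyp}, on the range $x>A$. It therefore applies to every model in Table~\ref{models}. In each of them $M'$ is a positive multiple of $K$ on this range, so the heat capacity has the sign of $T'$ wherever $K>0$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
black hole & $A$ & $\gamma$ & $B_i$\\ \hline
Bardeen, exact & $2g^2$ & $g^2$ & $(2-n_i)g^2/(1+n_i)$\\ \hline
Bardeen, truncated \cite{wu} & $9g^2/2$ & $-3g^2/2$ & $3(3+n_i)g^2/(2+2n_i)$\\ \hline
Reissner--Nordstr\"om \cite{chen} & $Q^2$ & $0$ & $0$\\ \hline
Kerr--Newman \cite{meitei} & $a_K^2+Q^2$ & $a_K^2$ & $0$\\ \hline
Kehagias--Sfetsos \cite{saka} & $1/(2\omega_{KS})$ & $1/\omega_{KS}$ & no quintessence\\ \hline
\end{tabular}
\caption{Models of the form \eqref{class}, with $d_i=(1+n_i)c_i$. The charge $Q$, the rotation parameter $a_K$ and the Ho\v{r}ava parameter $\omega_{KS}$ are held fixed, as in the cited papers.}
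\label{models}
\end{table}

\medskip\noindent\textbf{The horizon range.}
Unless stated otherwise we assume $\nu=\max_i\nu_i>0$. For $x>A$ write $N=(x-A)(1-\Phi)$, where
\begin{equation}
\Phi(x)=\sum_id_ix^{\nu_i}\frac{x-B_i}{x-A}=\sum_id_ix^{\nu_i}\Big[1+(A-B_i)\sum_{t\ge0}A^tx^{-t-1}\Big].
\label{Phi}
\end{equation}
This is a sum of powers of $x$ with nonnegative coefficients. It is strictly convex in $\ln x$, and it diverges both as $x\to A$ and as $x\to\infty$. Hence the set where $K>0$ is either empty or one interval $(x_e,x_N)$, whose ends are simple zeros of $N$. They define the extremal radius $r_e=\sqrt{x_e}$ and the Nariai radius $r_N=\sqrt{x_N}$.

For the exact Bardeen metric with one component, the equation $\Phi'=0$ reads $(1+n)y^2-(n+10)y+4-2n=0$, where $y=x/g^2$. Only its larger root exceeds $2$. The interval therefore exists exactly when (compare the Nariai bound in Ref.~\cite{quyet})
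\begin{equation}
c\,g^n<\frac{y-2}{y^{n/2}\,[(1+n)y+n-2]},\qquad y=\frac{n+10+\sqrt{9n^2+12n+84}}{2(1+n)}.
\end{equation}

The temperature must also be real. The admissible range is thus
\begin{equation}
I=(x_-,x_N),\qquad x_-=\max(x_e,x_0),
\end{equation}
which we assume to be nonempty. As in Refs.~\cite{wu,saka}, it matters which lower bound is the larger.
\begin{enumerate}[label=\roman*.]
\item In the \emph{cold} regime, $x_0\le x_e$, the temperature vanishes at $x_-$.
\item In the \emph{hot} regime, $x_0>x_e$, it is positive at $x_-$.
\end{enumerate}
Truncating the metric can change the regime. For the values $g=0.2$, $c=0.1$, $\omega=-1$, $l=l_p=1$ of Ref.~\cite{wu}, the exact metric has $N=x-0.08-0.3x^2$. This gives $r_e\simeq0.286$, against $0.430$ for the truncated metric. The case $\alpha=0.01$, $\beta=0.4$ has $r_0\simeq0.317$, so it is hot, although the truncated metric makes it cold.

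\medskip\noindent\textbf{The heat capacity.}
Let $F=T'/T$. By Eqs.~\eqref{T} and \eqref{M}, the heat capacity of the Bardeen black hole is
\begin{equation}
C=\frac{dM}{dT}=\frac{\pi(x+g^2)^{3/2}}{2x^2\,p\,F}.
\label{C}
\end{equation}
A \emph{Davies point} is a zero of $F$ in $I$, and $\mathcal N$ denotes their number, counted with multiplicity. A \emph{stable branch} is a maximal interval on which $F>0$. We bound $\mathcal N$ in four steps.

\smallskip\noindent\emph{Step 1: $N$ has no other complex zeros.}
Continue $N$ to the plane cut along $(-\infty,0]$, using principal powers. On the upper edge of the cut,
\begin{equation}
N(-u+i0)=-(u+A)\,Z(u),\qquad Z(u)=1-\sum_jd_j\,u^{\nu_j}e^{i\pi\nu_j}\,\frac{u+B_j}{u+A}.
\end{equation}
For $0\le u\le x_N$,
\begin{equation}
|Z(u)-1|\le\sum_jd_jx_N^{\nu_j}<\Phi(x_N)=1 .
\label{Zsmall}
\end{equation}
If some $\nu_j$ lies in $(0,1)$, then $\mathrm{Im}\,Z<0$ for all $u>0$. Otherwise $Z$ is real and $Z\ge1-\sum_{\nu_j=0}d_j$, which is positive by Eq.~\eqref{Zsmall}. In both cases $Z$ has no zeros, and $\arg Z=-\pi\rho(u)$ for a continuous function $\rho$ with
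\begin{equation}
0\le\rho<1,\qquad\rho(u)<\tfrac12\ \text{ for }u\le x_N,\qquad\rho(0)=0,\qquad\rho(\infty)=1-\nu .
\label{rho}
\end{equation}
The last value follows from $Z\sim d_*u^\nu e^{-i\pi(1-\nu)}$, where $d_*=\sum_{\nu_j=\nu}d_j$.

Now follow $\arg N$ around a large keyhole contour. On the circle $N\sim-d_*x^{1+\nu}$, so the argument grows by $2\pi(1+\nu)$ in the limit. Each edge of the cut adds $\pi(1-\nu)$. The small circle adds nothing, because $N(0)\neq0$. The total is $4\pi$, so $x_e$ and $x_N$ are the only zeros in the cut plane.

Consequently $E(x)=N(x)/[(x-x_e)(x_N-x)]$ is holomorphic and free of zeros there, and positive for $x\ge0$. Its argument is continuous on the closed upper half-plane, and it is bounded because $E\sim d_*x^{\nu-1}$ at infinity. At $-u+i0$ it equals $-\pi\rho(u)$, since $E$ is there a positive multiple of $Z$.

\smallskip\noindent\emph{Step 2: the phase of the temperature.}
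We now have the factorization
\begin{equation}
2\pi T=\frac{(1+ax)(x-x_e)(x_N-x)\,E(x)}{(x+\gamma)\,D(x)}.
\label{factor}
\end{equation}
For $\mathrm{Im}\,x>0$ both terms of $D$ lie in the open first quadrant. Thus $D\ne0$, and $\arg D(\lambda+i0)=\pi\mu(\lambda)$, where
\begin{equation}
\mu=\tfrac12\ \text{ for }\lambda<0,\qquad0\le\mu\le\tfrac12\ \text{ for }0<\lambda<x_0,\qquad\mu=0\ \text{ for }\lambda>x_0 .
\label{mu}
\end{equation}
So $\ln T$ is holomorphic in the upper half-plane, real on $I$, and has bounded imaginary part. Write its boundary value as $\mathrm{Im}\ln T(\lambda+i0)=\pi m(\lambda)$. Let $\theta$ be the step function, and put $\rho(u)=0$ for $u<0$. Equation~\eqref{factor} gives
\begin{equation}
m(\lambda)=\begin{cases}-1,&\lambda>x_N,\\ k(\lambda)-\mu(\lambda)-\rho(-\lambda),&\lambda<x_N,\end{cases}
\qquad k(\lambda)=\theta(x_e-\lambda)-\theta(-\gamma-\lambda)+\theta(-L-\lambda).
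\label{m}
\end{equation}
A bounded harmonic function is the Poisson integral of its boundary values, so
\[
\mathrm{Im}\ln T(x+i\eta)=\eta\int_{-\infty}^\infty\frac{m(\lambda)\,d\lambda}{(x-\lambda)^2+\eta^2}.
\]
Divide by $\eta$ and let $\eta\to0$ with $x\in I$. Since $m=0$ on $I$, we obtain
\begin{equation}
F(x)=\int_{-\infty}^\infty\frac{m(\lambda)}{(x-\lambda)^2}\,d\lambda .
\label{disp}
\end{equation}
The same argument applied to $\ln E$ alone gives the equivalent form
\begin{equation}
xF=\frac{x}{x-x_e}-\frac{x}{x+\gamma}+\frac{x}{x+L}-\frac{x}{x_N-x}-\frac{xD'}{D}-x\int_0^\infty\frac{\rho(u)\,du}{(x+u)^2}.
\label{xF}
\end{equation}

Since $-\gamma<x_e$, the function $k$ takes only the values $0,1,2$. Let $\Xi$ be the set of $\lambda<-x_N$ with $k(\lambda)=1$. Equations~\eqref{rho} and \eqref{mu} show that
\begin{equation}
m\le0\ \text{ where }k=0,\qquad m\ge0\ \text{ where }k\ge1\text{ and }\lambda\notin\Xi,\qquad|m|\le\tfrac12\ \text{ on }\Xi .
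\label{signs}
\end{equation}
The composition of the mixture can therefore affect the sign of $m$ only on $\Xi$.

\smallskip\noindent\emph{Step 3: a rule of signs that ignores $\Xi$.}
Choose real points $\lambda_1,\dots,\lambda_J\le x_-$. For $x\in I$ and $0\le j\le J$ define
\begin{equation}
w_j(\lambda)=\prod_{i=1}^j\frac{\lambda-\lambda_i}{x-\lambda},\qquad F_j(x)=\int_{-\infty}^\infty\frac{m(\lambda)\,w_j(\lambda)}{(x-\lambda)^2}\,d\lambda ,
\end{equation}
so that $F_0=F$. The integrals converge absolutely and may be differentiated in $x$. Using
\[
\frac{d}{dx}\Big(\frac{x-\lambda_j}{x-\lambda}\Big)^{j+1}=-(j+1)\frac{(x-\lambda_j)^j(\lambda-\lambda_j)}{(x-\lambda)^{j+2}},
\]
we find
\begin{equation}
\big[(x-\lambda_j)^{j+1}F_{j-1}\big]'=-(j+1)(x-\lambda_j)^jF_j .
\end{equation}
By Rolle's theorem, $F_{j-1}$ has at most one more zero in $I$ than $F_j$, counted with multiplicity. Hence $\mathcal N\le J$ if $F_J$ has no zero.

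For $u>x_N$ each factor of $w_J$ satisfies
\[
\frac{|u+\lambda_i|}{u+x}\le\frac{u-\lambda_i}{u-x}.
\]
Indeed, if $\lambda_i\ge0$ the left side is at most $1$ and the right side is at least $1$. If $\lambda_i<0$, then $|u+\lambda_i|\le u-\lambda_i$. Thus $|w_J(-u)|\le|w_J(u)|$. Since $|m|\le\frac12$ on $\Xi$ and $m=-1$ beyond $x_N$,
\begin{equation}
\int_\Xi\frac{|m\,w_J|}{(x-\lambda)^2}\,d\lambda\le\frac12\int_{x_N}^\infty\frac{|m\,w_J|}{(x-\lambda)^2}\,d\lambda ,
\label{dominate}
\end{equation}
and the right side is positive. It follows that $\mathcal N\le J$ whenever $mw_J$ does not change sign outside $\Xi$.

\smallskip\noindent\emph{Step 4: the choice of the points.}
As $\lambda$ decreases from $x$, the weight $w_J$ starts positive and changes sign at each $\lambda_i$. For $\lambda>x_N$ its sign is $(-1)^J$. There are three cases.
\begin{enumerate}[label=\roman*.]
\item If $\gamma<L<x_N$, take $-\gamma$, $-L$ and $-x_N$. Here $k=1,0,1$ on $(-\gamma,x_e)$, $(-L,-\gamma)$, $(-x_N,-L)$ respectively, and every $\lambda<-x_N$ lies in $\Xi$.
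\item If $L>\gamma$ and $L\ge x_N$, take $-\gamma$. Here $k=1$ on $(-\gamma,x_e)$ and $k=0$ on $(-L,-\gamma)$, and every $\lambda<-L$ lies in $\Xi$.
\item If $L\le\gamma$, take $-\max(\gamma,x_N)$. Here $k\ge1$ for all $\lambda<x_e$, and everything to the left of the chosen point lies in $\Xi$.
\end{enumerate}
In the cold regime $m=0$ on $(x_e,x_N)$. By Eq.~\eqref{signs} these choices give $mw_J\ge0$ outside $\Xi$, including on $(x_N,\infty)$ because $J$ is odd. In the hot regime $m\le0$ on $(x_e,x_0)$. We add the point $x_e$, and then $mw_J\le0$ outside $\Xi$. So $\mathcal N\le3$ in case i and $\mathcal N\le1$ otherwise when the regime is cold, and each bound is larger by one when it is hot.

The parity of $\mathcal N$ follows from Eqs.~\eqref{xF} and \eqref{Dbound}. At $x_N$ we have $F\to-\infty$. In the hot regime $F\to-\infty$ at $x_0$ as well, because $D'/D$ diverges. In the cold regime $F\to+\infty$ at $x_e$. This holds even if $x_0=x_e$, since $D'/D$ grows only like $(x-x_0)^{-1/2}$.

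Finally, suppose that all $\nu_i=0$, or that there is no quintessence. Then $N$ is linear with $N(A)\le0$. If it is positive somewhere on $x>A$, it is a positive multiple of $x-x_e$ with $x_e\ge A$. Steps 2--4 hold with $x_N=\infty$, $\rho=0$ and $\Xi$ empty, and the point at $-\infty$ is omitted. Since $mw_J$ has one sign and is not identically zero, $F_J$ again has no zero.

Every end of a stable branch that lies inside $I$ is a zero of $F$, and an end shared by two branches is a multiple zero. The bounds on $\mathcal N$ therefore bound the number of branches, and we have proved the main result.

\begin{theorem}\label{t1}
Let $T$ be given by Eqs.~\eqref{T}, \eqref{class} and \eqref{hyp}, with $I$ nonempty. If some $\nu_i>0$, the numbers of Davies points and stable branches are restricted as in Table~\ref{count}. If no $\nu_i$ is positive, then $\mathcal N\le2$ in the cold regime, $\mathcal N\le3$ in the hot regime, and there are at most two stable branches.
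\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
EUP length & $\mathcal N$, cold regime & $\mathcal N$, hot regime & stable branches\\ \hline
$\gamma<\ell^2<r_N^2$ & $1$ or $3$ & $0$, $2$ or $4$ & at most two\\ \hline
otherwise & $1$ & $0$ or $2$ & at most one\\ \hline
\end{tabular}
\caption{The count when some $\omega_i<-1/3$. For the exact Bardeen black hole the first row is $g<\ell<r_N$.}
\label{count}
\end{table}

The last sentence of Theorem~\ref{t1} contains the bound of three found in Ref.~\cite{saka}. We return to $\nu>0$ and determine when the entries of Table~\ref{count} occur.

\medskip\noindent\textbf{The effect of the GUP parameter.}
Fix every parameter except $b$. As in Ref.~\cite{saka}, we solve the stability condition for the GUP parameter. Equation~\eqref{Dbound} gives
\begin{equation}
2x(1+ax)F=R(x)-\frac1s,\qquad R=ax+2x(1+ax)\frac{K'}{K},
\end{equation}
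and $R$ does not depend on $b$. Since $0<s\le1$, a point $x\in(x_e,x_N)$ is admissible and stable exactly when
\begin{equation}
R(x)>1\quad\text{and}\quad b<b_D(x)=\frac{x}{1+ax}\Big(1-\frac1{R^2}\Big).
\label{bD}
\end{equation}
Let $b_s$ be the supremum of $b_D$ on the set $R>1$. Put $b_e=x_e/(1+ax_e)$ and $b_N=x_N/(1+ax_N)$. The regime is cold for $b\le b_e$, and $I$ is nonempty for $b<b_N$.

Near $x_e$ the function $R$ grows like $(x-x_e)^{-1}$, so $b_D=x/(1+ax)-O((x-x_e)^2)$ exceeds $b_e$. Near $x_N$ we have $R\to-\infty$. Hence $b_e<b_s<b_N$. If $b>b_s$, a zero of $F$ would have $R=1/s>1$ and $b=b_D(x)$, which is impossible. Together with Theorem~\ref{t1} this gives the following.

\begin{theorem}\label{t2}
A stable branch exists if and only if $b<b_s$, and $\mathcal N=0$ for $b_s<b<b_N$. In the second row of Table~\ref{count} there is exactly one Davies point for $b\le b_e$, and there are exactly two for $b_e<b<b_s$, all simple.
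\end{theorem}

A large minimal radius also removes the second stable branch. Suppose $0\le\gamma<L<x_N$, put $Y=2x_e+\gamma$, and assume $x_0\ge2Y+Y^2/L$, so that the regime is hot. The Poisson formula for $\ln D$ reads $D'/D=1/(2x)+\int_0^{x_0}\mu\,d\lambda/(x-\lambda)^2$. Comparing its $x^{-2}$ term at large $x$ with Eq.~\eqref{Dbound}, we get
\[
\int_0^{x_0}\mu\,d\lambda=\frac{\sigma x_0}{2(1+\sigma)}=\frac L2\Big(\sqrt{1+x_0/L}-1\Big)\ge\frac Y2 .
\]
By Eq.~\eqref{m}, it follows that $\int_{-\gamma}^{x_0}m\,d\lambda\le\gamma/2+x_e-Y/2=0$.

Apply Step 3 with only the two points $-L$ and $-x_N$. The kernel $W(\lambda)=(\lambda+L)(\lambda+x_N)/(x-\lambda)^4$ of $F_2$ is positive and increasing on $(-\gamma,x_0)$. On this interval $m\ge0$ to the left of $x_e$ and $m\le0$ to its right. Therefore
\[
\int_{-\gamma}^{x_0}mW\,d\lambda\le W(x_e)\int_{-\gamma}^{x_0}m\,d\lambda\le0 .
\]
Everywhere else outside $\Xi$ we have $mW\le0$. Equation~\eqref{dominate} gives $F_2<0$. So $\mathcal N\le2$, and there is at most one stable branch.

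\medskip\noindent\textbf{The effect of the EUP parameter.}
Conversely, a second stable branch appears when the scales are well separated. Assume $-x_e/3\le\gamma\le x_e$, which holds in the first four rows of Table~\ref{models}, and let
\begin{equation}
r_0\le1.1\,r_e,\qquad\ell\ge6\,r_e,\qquad r_N\ge12\,\ell .
\label{suff}
\end{equation}
We evaluate the sign of $F$ at three points, using Eq.~\eqref{Dbound} each time.
\begin{enumerate}[label=\roman*.]
\item Take $x=1.3x_e$. By Eq.~\eqref{rho}, the integral term of Eq.~\eqref{xF} is at most $\frac12+\frac{x}{2(x+x_N)}$ in size. Its sum with $x/(x_N-x)$ is less than $0.51$. Also $xD'/D\le\frac12(1.3/0.09)^{1/2}<2$. Hence $xF>\frac{13}3-\frac{39}{29}-2-0.51>0$.
\item Take $x=9x_e$. Equation~\eqref{xF} gives $xF\le\frac98-\frac9{10}+\frac15-\frac12<0$.
\item Take $x=9L$. Convexity of $\Phi$ in $\ln x$ gives $1=\Phi(x_N)\ge\Phi+x\Phi'\ln(x_N/x)$. Since $K=(1-\Phi)(x-A)/(x+\gamma)$ and the last ratio is increasing, $xK'/K\ge-1/\ln16>-0.37$. Also $xD'/D<0.51$. Hence $xF>0.9-0.51-0.37>0$.
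\end{enumerate}
With the limits of $F$ at the ends of $I$, this gives three sign changes in the cold regime and four in the hot regime. Theorem~\ref{t1} allows no further zeros. The last two arguments are summarized as follows.

\begin{theorem}\label{t3}
Consider the exact Bardeen black hole with any mixture in which some $\omega_i<-1/3$. Two stable branches require
\begin{equation}
g<\ell<r_N\qquad\text{and}\qquad r_0^2<2Y+Y^2/\ell^2,\qquad Y=2r_e^2+g^2 .
\label{nec}
\end{equation}
If Eq.~\eqref{suff} holds, there are exactly two stable branches. There are then exactly three Davies points when $r_0\le r_e$ and exactly four when $r_0>r_e$, all simple. These consequences of Eq.~\eqref{suff} hold for all four quintessence models of Table~\ref{models}.
\end{theorem}

Condition~\eqref{suff} can be met for any prescribed indices. As all $c_i\to0$, Eq.~\eqref{Phi} gives $x_e\to A$ and $x_N\to\infty$, while $\ell$ and $r_0$ are free. Theorem~\ref{t2} supplies the values $\mathcal N=0,1,2$. Thus all five values $0,\dots,4$ occur, and the bounds of four Davies points and two stable branches are sharp. In particular, the single Davies point found at $\omega=-2/3$ in Ref.~\cite{meitei} reflects the parameter values sampled there. It is not forced by that barotropic index.

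\medskip\noindent\textbf{The remnant.}
In the rest of this section we consider the exact Bardeen metric. By Eq.~\eqref{M} the mass increases on $I$. The lightest black hole therefore has $M_{rem}=M(x_-)$, and Eq.~\eqref{C} shows that $C\to0$ there.
\begin{enumerate}[label=\roman*.]
\item In the cold regime $T_{rem}=0$, and $C$ tends to zero from above. The mass $M_{rem}=M(x_e)$ does not depend on $\alpha$ or $\beta$.
\item In the hot regime $T_{rem}=K(x_0)(1+ax_0)/(2\pi r_0)>0$, and $C$ tends to zero from below. The mass $M_{rem}=M(x_0)$ increases strictly with both $\alpha$ and $\beta$, because $x_0=b/(1-ab)$ does.
\end{enumerate}
The growth of the remnant mass tabulated in Ref.~\cite{wu} thus holds for every mixture, but only in the hot regime.

\medskip\noindent\textbf{The entropy and phase coexistence.}
The first law at fixed $g$ and $c_i$ gives
\begin{equation}
S'=\frac{M'}{T}=\frac{\pi(x+g^2)^{3/2}\big(\sqrt x+\sigma\sqrt{x-x_0}\big)}{2x^2(1+ax)}>0 .
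\end{equation}
The factor $K$ cancels, so $S(x)$ is independent of the quintessence, as Ref.~\cite{wu} found for the truncated metric. Substituting $v^2=(x-\xi)/(x+g^2)$ with $\xi=0$ in the first term and $\xi=x_0$ in the second, we get $S=S_0+\sigma S_{x_0}+\text{const}$, where
\begin{equation}
S_\xi=\pi(\xi+g^2)^3\int^{\sqrt{(x-\xi)/(x+g^2)}}\frac{v^2\,dv}{(1-v^2)(\xi+g^2v^2)^2\,[1+a\xi-(1-ag^2)v^2]} .
\end{equation}
The integrand is rational, so the entropy is an elementary function.

On a stable branch the free energy $G=M-TS$ satisfies $dG/dT=-S$. If there are two such branches, $G_{large}-G_{small}$ therefore decreases strictly on their common range of temperatures. By Theorem~\ref{t1} there is no third branch. Hence stable black holes coexist at no more than one temperature, and they have no triple point.

Coexistence does occur, by the usual equal-area argument (compare Ref.~\cite{saka}). Fix $x_0\le2g^2$ and a finite $L>72g^2$, and take the $c_i$ small. The regime is cold and Eq.~\eqref{suff} holds. So $T$ has a maximum $T_1$ at some $x<9x_e$, then a minimum $T_2$, then a maximum $T_3$. As $c_i\to0$, the value $T_1$ stays bounded because $K<1$. Meanwhile $T_3\to\infty$, because $T$ converges pointwise to a function that grows like $\sqrt x$. We may thus assume $T_3>T_1$. The closures of both branches then reach every temperature $\tau\in[T_2,T_1]$, and
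\begin{equation}
G_{large}-G_{small}=\int_{S_{small}}^{S_{large}}(T-\tau)\,dS .
\end{equation}
This is positive at $\tau=T_2$ and negative at $\tau=T_1$. It vanishes exactly once in between, with latent heat $\tau(S_{large}-S_{small})>0$.

\medskip\noindent\textbf{The equation of state.}
For one component the quintessence pressure at the horizon is $P=-\frac32c\,\omega^2r^{n-2}$ \cite{kiselev,wu}. Eliminating $c$ from Eq.~\eqref{M} gives the conjugate volume $V=(\partial M/\partial P)_S=(x+g^2)^{3/2}/(3\omega^2)$. Equations~\eqref{T} and \eqref{KB} then give
\begin{equation}
P=-\frac{3\omega^2}{2x}\,\frac{h-2\pi T/p}{h+n},\qquad h=\frac{x-2g^2}{x+g^2},\qquad x=(3\omega^2V)^{2/3}-g^2 .
\end{equation}
At fixed $x$, the quantity $p=(1+ax)/[r(1+s)]$ increases strictly with $a$ and with $b$, and $h+n>0$. So at fixed $V$ and $T>0$ the pressure decreases strictly with both $\alpha$ and $\beta$. This trend was seen in plots of the $T=1$ isotherm in Ref.~\cite{wu}. For the exact metric it holds on every isotherm.

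\section{Conclusions}\label{sec4}

We have counted the thermodynamic branches of the exact Bardeen black hole with an arbitrary mixture of quintessence components under the EGUP. The heat capacity has at most four poles, at most two branches are stable, and they coexist at no more than one temperature. Each of these bounds is attained for every set of indices that are not all $-1/3$. Equation~\eqref{factor} explains the number two. The phase of the temperature can be positive only through the factors $x-x_e$ and $1+ax$, the first due to extremality and the second to the minimal momentum. The same count holds for the truncated Bardeen, Reissner--Nordstr\"om and Kerr--Newman models.

These results hold within the temperature prescription \eqref{T}. Stability here means positive heat capacity. We have not compared free energies with those of the end points of $I$, nor included the thermodynamics of the cosmological horizon. For $g<\ell<r_N$, the boundary between one and two stable branches is fixed implicitly by Eq.~\eqref{bD} and bracketed by Eqs.~\eqref{suff} and \eqref{nec}, but we have no closed form for it. Phantom matter and a negative cosmological constant violate Eq.~\eqref{hyp} and are not covered.

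\end{document}
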